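\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}

\begin{document}

\title{Mittag-Leffler problems and cycles on class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Teleman's theorem that a minimal class VII surface with $b_2=2$ contains a cycle of rational curves. The proof uses no moduli space and is valid for every $b_2>0$. As in a recent preprint of OpenAI, the curves come from a divisor on the infinite cyclic cover of the surface, and the main difficulty is to show that the irreducible components of this divisor are compact. We replace the known arguments for this step by an elementary one: solving a Mittag-Leffler problem on a non-compact component yields a local coordinate with a double zero.
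\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A compact complex surface belongs to class VII when it has $b_1=1$ and Kodaira dimension $-\infty$. Those with $b_2=0$ are the Hopf and Inoue surfaces \cite{Bo}, \cite{LYZ}, \cite{Te1}. The study of minimal class VII surfaces with $b_2>0$ has been guided by the {\it GSS conjecture}. It predicts that such a surface contains a global spherical shell, that is, a non-separating copy of a neighborhood of $S^3\subset\C^2$. Two results show that the essential problem is to find curves.

\begin{thry}\label{known} Let $X$ be a minimal class VII surface with $b_2(X)>0$.
\begin{enumerate}
\item {\rm (Dloussky--Oeljeklaus--Toma \cite{DOT})} If there are $b_2(X)$ rational curves on $X$, then $X$ contains a global spherical shell.
\item {\rm (Nakamura \cite{Na1}, \cite{Na2})} If there is a cycle of rational curves on $X$, then $X$ is a global deformation of a one parameter family of blown up primary Hopf surfaces.
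\end{enumerate}
\end{thry}

A {\it cycle of rational curves} is a rational curve with a single node, or a nodal union of at least two smooth rational curves whose dual graph is a circle.

Teleman proved the GSS conjecture for $b_2=1$ \cite{Te2} and the existence of a cycle for $b_2=2$ \cite{Te3}. Both proofs rest on a detailed description of a moduli space of instantons. In \cite{Te4} he gave another argument for the last part of the second proof. Recently OpenAI \cite{Op} released a proof of the whole conjecture, based on linear analysis on the infinite cyclic cover. Li \cite{Li} has written a detailed account of it, with new proofs of several steps.

The aim of this article is a short and complete proof of the main theorem of \cite{Te3}. The value of $b_2$ plays no role in it. We write $(e_1,\dots,e_b)$ for a basis of $H^2(X,\Z)/\Tors$ with $e_i\cdot e_j=-\delta_{ij}$ whose sum is the canonical class (see section \ref{curves}).

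\begin{thry}\label{main} Every minimal class VII surface $X$ with $b=b_2(X)>0$ contains a cycle of rational curves, whose class is $-\sum_{i\in I}e_i$ for a subset $I\subset\{1,\dots,b\}$. Consequently $X$ is a global deformation of a one parameter family of blown up primary Hopf surfaces.
\end{thry}

For $b=2$ the possible classes are $0$, $-e_1$, $-e_2$, $-e_1-e_2$, as in \cite{Te3}.

Let $Y$ be the infinite cyclic cover of $X$. It has two ends, on which a suitable height function $t$ tends to $+\infty$ and $-\infty$. The proof has two steps.
\medskip

\noindent{\bf Claim 1:} {\it There is a holomorphic line bundle $L$ on $Y$, asymptotically trivial at both ends, with a holomorphic section $s$ which tends to $0$ as $t\to+\infty$ and to a non-zero constant as $t\to-\infty$. The divisor $D$ of $s$ has a non-compact connected component.}
\medskip

\noindent{\bf Claim 2:} {\it Every irreducible component of $D$ is compact.}
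\medskip

Together they give an infinite connected union of compact curves in $Y$. Its image in $X$ must close up, and this produces the cycle.

This strategy is that of \cite{Op}. So are the ingredients of Claim 1: the height function, the construction of $L$ by cutting a finite cover of $X$, the weighted Dolbeault complex, the vanishing of its second cohomology, and the asymptotics of sections. The underlying Fourier--Laplace method is due to Taubes \cite{Ta}, and infinite divisors on $Y$ were studied earlier by Dloussky and Teleman \cite{DT}. We prove everything we need from this theory. The proofs are brief because we use one bundle $L$, one small weight, and smooth forms only.

Our contribution is the proof of Claim 2, which is the hard part of \cite{Op} and \cite{Li}. In \cite{Op} one bounds the area growth of $D$ and studies residue currents in Sobolev spaces of negative order to show that a component has genus zero. Uniformization and an estimate on long cylinders then leave $\C$ as the only non-compact possibility, and a gauge estimate excludes it. The version in \cite[section 5]{Li} passes through the same three stages. We need none of these tools.

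Here is the idea. Suppose that $C$ is a non-compact component of $D$. Any finite number of translates of $C$ lie in the zero set of a product of translates of $s$. Dividing by this product and using the vanishing of $H^2$, one extends $\dbar$-problems from these curves to $Y$. The obstructions to a Mittag-Leffler problem for $L^\vee$ on the translates therefore lie in {\it one finite dimensional space, however many translates are used}. Hence some translate carries a meromorphic section $v$ of $L^\vee$ which has a single simple pole and vanishes at infinity. The function $sv$ has degree one, so it is a coordinate at infinity. But both of its factors vanish there, which is absurd. Playing many translates against one finite dimensional space is also the final move of \cite{Op}, where it is applied to differentials on curves already known to be planes. Working with functions makes it unnecessary to know anything about $C$ beforehand.

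Apart from standard elliptic theory and the basic theory of surfaces, we use Donaldson's diagonalization theorem, which can be avoided (see the remark at the end). Theorem \ref{known} (2) is used, as in \cite{Te3}, only for the last sentence of Theorem \ref{main}. No result of \cite{Te2}, \cite{Te3}, \cite{Op} or \cite{Li} is assumed.

The first section collects general facts about $X$ and $Y$. Claim 1 is proved in the second section and Claim 2 in the third. In the fourth we extract the cycle.

\section{General results}

\subsection{Curves and intersection numbers}\label{curves}

Throughout, $X$ is a minimal class VII surface with $b:=b_2(X)>0$. The letter $K$ denotes the canonical bundle of $X$ or of a cover of $X$, and also its Chern class.

The following facts are classical \cite{BHPV}. One has $h^{1,0}=h^{2,0}=0$, $\chi(\OO_X)=0$ and $K^2=-b$, and the intersection form is negative definite. The surface $X$ is neither algebraic nor elliptic, so it has algebraic dimension $0$ and contains only finitely many irreducible curves.

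By Donaldson's theorem \cite{Do}, a definite intersection form of a closed oriented smooth 4-manifold is diagonalizable over $\Z$. The class $K$ is characteristic and has square $-b$, so its coordinates in a diagonal basis are $\pm1$. Changing signs, we obtain a basis $(e_i)$ of $H^2(X,\Z)/\Tors$ with $e_i\cdot e_j=-\delta_{ij}$ and $K=\sum e_i$. An effective divisor $A$ of class $\sum a_ie_i$ satisfies
\begin{equation}\label{nef}
K\cdot A\geq 0\ ,
\end{equation}
\begin{equation}\label{chi}
\chi(\OO_A)=-\frac12 A\cdot(A+K)=\frac12\sum_i a_i(a_i+1)\geq 0\ .
\end{equation}
For (\ref{nef}), note that an irreducible curve with $K\cdot A<0$ has $A^2<0$ by definiteness, so it would be a $(-1)$-curve by adjunction.

\subsection{The infinite cyclic cover}

Let $\pi:Y\to X$ be the cover defined by a generator of $H^1(X,\Z)\simeq\Z$, and let $T$ generate its deck group. We identify objects on $X$ with $T$-invariant objects on $Y$.

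The finite cover $X_n:=Y/\langle T^n\rangle$ has no non-zero pluricanonical section and no K\"ahler form, since their product (respectively sum) over the deck group would descend to $X$. So $X_n$ belongs to class VII. It inherits (\ref{nef}) by the projection formula, hence it is minimal, and $b_2(X_n)=-K^2=nb$. Thus section \ref{curves} applies to $X_n$.

Fix a Hermitian metric on $X$ and put $P:=i\Lambda\partial\dbar$. This is a real elliptic operator, and $Pf\leq0$ at a local maximum of $f$.

\begin{lm}\label{height} After rescaling the metric and replacing $T$ by $T^{-1}$ if necessary, there is a smooth proper function $t:Y\to\R$ with
$$t\circ T=t+1\ ,\qquad Pt=-1\ .$$
The form $\dbar t$ is not $\dbar$-exact on $X$.
\end{lm}
\pf Integrating a closed 1-form which represents the generator gives a function $t$ with $t\circ T=t+1$. Any such function is proper. On $X$ the operator $P$ has index $0$. By the maximum principle its kernel is $\R$ and its image contains no non-zero constant. Adding to $t$ a function on $X$, we may therefore assume that $Pt$ is a constant $c$.

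If $c=0$, the form $i\partial\dbar t=d(i\dbar t)$ on $X$ is exact and anti-selfdual, so it vanishes. Then $\partial t$ is a non-zero holomorphic 1-form on $X$, which is impossible. So $c\neq0$, and we can normalize $c=-1$. Finally, $\dbar t=\dbar f$ with $f$ on $X$ would give $P(\RE f)=-1$.
\qed\medskip

Every {\it slab} $\{r<t<r+n\}\subset Y$ embeds in $X_n$. The sign of $Pt$ distinguishes the two ends of $Y$, in the following way.

\begin{lm}\label{liouville} Let $\sigma$ be a holomorphic section of a Hermitian holomorphic line bundle on $Y$. Suppose that for some real numbers $\tau>\kappa$ one has, on a set $\{t\leq t_0\}$,
$$|\sigma|\leq Ce^{\tau t}\ ,\qquad P\log|\sigma|\geq-\kappa\ \hbox{ wherever }\sigma\neq0\ .$$
Then $\sigma=0$.
\end{lm}
\pf The function $v:=\log|\sigma|-\kappa t$ satisfies $Pv\geq0$ where it is finite, and it tends to $-\infty$ as $t\to-\infty$. Since $dt$ is bounded, for small $\mu>0$ we have
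$$Pe^{\mu t}=\mu e^{\mu t}\big(-1+\mu\, i\Lambda(\partial t\wedge\dbar t)\big)<0\ .$$
So for every $B>0$ the maximum of $v-Be^{\mu t}$ on $\{t\leq t_0\}$ is attained on $\{t=t_0\}$. This gives
$$v\leq\max_{t=t_0}v-B(e^{\mu t_0}-e^{\mu t})\ .$$
Letting $B\to\infty$ we get $\sigma=0$ on $\{t<t_0\}$, hence on $Y$.
\qed

\subsection{The Fourier--Laplace transform}

For $\zeta\in\C$ the operator
$$\dbar_\zeta:=e^{-\zeta t}\,\dbar\, e^{\zeta t}=\dbar+\zeta\,\dbar t\wedge$$
descends to $X$. It defines a holomorphic structure $\OO_\zeta$ on the trivial line bundle, whose isomorphism class depends only on $\zeta$ modulo $2\pi i\Z$. We write $L^2_k$ for the Sobolev space of order $k$. In the next lemma $\dbar_\zeta$ is regarded as an operator $L^2_3\to L^2_2$ on $X$; recall that $L^2_3\subset C^0$.

\begin{lm}\label{inverse} There exists $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
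\item On sections of $K$, $\dbar_\zeta$ is injective for every $\zeta$. On functions, it is injective when $|\RE\zeta|<\varepsilon_0$ and $\zeta\notin2\pi i\Z$.
\item Near each of these values, $\dbar_\zeta$ has a left inverse $B_\zeta$ which is holomorphic in $\zeta$.
\item On functions, $\dbar_\zeta$ has a meromorphic left inverse near $\zeta=0$. Its pole is simple, and its residue takes values in the constant functions.
\end{enumerate}
\end{lm}
\pf The divisor $A$ of a non-zero section of $K\otimes\OO_\zeta$ would have $K\cdot A=K^2<0$, contradicting (\ref{nef}). If $\RE\zeta=0$ and $v$ is a function with $\dbar_\zeta v=0$, then $e^{\zeta t}v$ is holomorphic on $Y$ with periodic modulus, so it is constant. Hence $v=0$ unless $\zeta\in2\pi i\Z$.

By ellipticity $\dbar_\zeta$ has closed range. If it is injective at some point, it has a bounded left inverse $B$ there, and $B_\zeta:=(B\dbar_\zeta)^{-1}B$ is a left inverse nearby.

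Near $\zeta=0$ we apply the same argument to
$$S_\zeta(v,c):=\dbar_\zeta v+c\,\dbar t\ ,\qquad \int_Xv=0\ ,\quad c\in\C\ .$$
The operator $S_0$ is injective by Lemma \ref{height}, so $S_\zeta$ has a holomorphic left inverse $(B'_\zeta,B''_\zeta)$. Since $\dbar_\zeta(v+c)=S_\zeta(v,\zeta c)$, the operator $B'_\zeta+\zeta^{-1}B''_\zeta$ is a left inverse of $\dbar_\zeta$ for small $\zeta\ne0$. The existence of $\varepsilon_0$ now follows from the compactness of $i\R/2\pi i\Z$.
\qed\medskip

Serre duality and the Riemann--Roch theorem give
\begin{equation}\label{acyclic}
H^2(X,\OO_\zeta)=0\ \hbox{ for all }\zeta\ ,\qquad H^*(X,\OO_\zeta)=0\ \hbox{ for }0<|\RE\zeta|<\varepsilon_0\ .
\end{equation}

Following \cite{Ta}, we associate with a form $u$ on $Y$ the forms
$$\hat u(\zeta):=\sum_{n\in\Z}(T^n)^*(e^{-\zeta t}u)$$
on $X$. This transform takes $\dbar$ to $\dbar_\zeta$. The expression $e^{\zeta t}\hat u(\zeta)=\sum_n e^{-n\zeta}(T^n)^*u$ is a Fourier series in $\operatorname{Im}\zeta$. If it converges on the line $\RE\zeta=\tau$, then
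\begin{equation}\label{inversion}
u=\frac1{2\pi i}\int_{\tau-\pi i}^{\tau+\pi i}e^{\zeta t}\hat u(\zeta)\,d\zeta\ .
\end{equation}
By Parseval's formula, $u\mapsto(\hat u(i\theta))_\theta$ identifies $L^2_k(Y)$ with $L^2([-\pi,\pi],L^2_k(X))$. Therefore a $T$-invariant elliptic operator $Q$ of order $m$ is an isomorphism $L^2_{k+m}(Y)\to L^2_k(Y)$ for all $k\geq 0$, provided all the operators $e^{-i\theta t}Qe^{i\theta t}$, $\theta\in\R$, are invertible on $X$.

The metric of $Y$ is periodic, so the local elliptic and Sobolev estimates hold on $Y$ with uniform constants. We write $u=O(e^\varphi)$ when $e^{-\varphi}|\nabla^ju|$ is bounded for every $j\geq0$.

\begin{lm}\label{periodic} For every sufficiently small $\varepsilon\in(0,\varepsilon_0/2)$ the following holds on $Y$.
\begin{enumerate}
\item The operator $\DD:=\dbar_{-\varepsilon}+\dbar_{-\varepsilon}^{\,*}$ on $(0,*)$-forms is an isomorphism $L^2_{k+1}\to L^2_k$ for all $k\geq 0$.
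\item Every smooth $(0,2)$-form $\gamma$ with compact support can be written as $\gamma=\dbar a$ with $a=O(e^{-3\varepsilon|t|})$.
\end{enumerate}
\end{lm}
\pf The criterion above and (\ref{acyclic}) give (1). They also show that the operator $\Box:=\dbar\dbar^*:L^2_2\to L^2$ on $(0,2)$-forms is invertible. Put $\varphi:=3\varepsilon\sqrt{1+t^2}$. The operator $e^{\varphi}\Box e^{-\varphi}$ tends to $\Box$ in norm as $\varepsilon\to0$, so it is invertible for small $\varepsilon$. Hence $\gamma=\Box\psi$ with $e^\varphi\psi\in L^2_2$. The local estimates give $\psi=O(e^{-3\varepsilon|t|})$, and we take $a:=\dbar^*\psi$.
\qed\medskip

We fix such an $\varepsilon$ for the rest of the article.

\section{A divisor on the cyclic cover}

\subsection{Tame line bundles}

A {\it tame} line bundle is a holomorphic line bundle $E$ on $Y$ together with a smooth frame $1_E$, defined outside a compact set, such that
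$$\dbar 1_E=a_E\otimes1_E\ ,\qquad a_E=O(e^{-3\varepsilon|t|})\ .$$
Note that $\dbar a_E=0$. Tensor products, duals and translates of tame bundles are tame. The frame defines a Chern class with compact support in $H^2_c(Y,\Z)$.

We give $E$ a Hermitian metric with $|1_E|=1$ outside a compact set. Its curvature tends to $0$ at both ends. By the local estimates, a bound $Ce^{\tau t}$ for a holomorphic section of $E$ or $K\otimes E$ implies a bound of the same form for each of its derivatives.

We denote by $\eta_\pm$ smooth cut-off functions of $t$, equal to $1$ near $\pm\infty$ and to $0$ near $\mp\infty$, and supported where the frame in question is defined.

\begin{pr}\label{end} Let $E$ be a tame line bundle.
\begin{enumerate}
\item A holomorphic section of $K\otimes E$ which is bounded on $\{t\leq0\}$ is zero.
\item Let $\sigma\neq0$ be a holomorphic section of $E$ with $|\sigma|\leq Ce^{-\varepsilon t}$ on $\{t\leq0\}$. Then $\sigma/1_E$ tends to a non-zero constant as $t\to-\infty$.
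\end{enumerate}
\end{pr}
\pf We treat the two cases together. Let $\sigma$ be a holomorphic section of $F\otimes E$ with $\sigma=O(e^{\tau t})$ on $\{t\leq0\}$. Here either $F=K$ and $\tau$ is arbitrary, or $F=\OO$ and $\tau=-\varepsilon$. Consider the section $u:=\eta_-\sigma/1_E$ of $F$, and put $f:=\dbar u$. Outside a compact set $f=-a_Eu$, so $f=O(e^{(\tau+3\varepsilon)t})$. Both $u$ and $f$ vanish for $t\gg0$. Thus $\hat u$ is holomorphic for $\RE\zeta<\tau$, $\hat f$ is holomorphic for $\RE\zeta<\tau+3\varepsilon$, and $\dbar_\zeta\hat u=\hat f$ on the first half-plane.

Let $\Omega$ be the strip $\tau-\varepsilon<\RE\zeta<\tau+3\varepsilon$, with $2\pi i\Z$ removed when $F=\OO$. By Lemma \ref{inverse}, the condition that $\hat f(\zeta)$ lie in the image of $\dbar_\zeta$ is given locally on $\Omega$ by the holomorphic equation $\dbar_\zeta B_\zeta\hat f(\zeta)=\hat f(\zeta)$. It holds on a non-empty open subset, hence on all of $\Omega$. The unique preimage $B_\zeta\hat f(\zeta)$ extends $\hat u$ holomorphically to $\Omega$, and $e^{\zeta t}\hat u(\zeta)$ remains $2\pi i$-periodic. When $F=\OO$, the extension has at most a simple pole at $0$, and the residue is a constant function.

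Now move the segment of integration in (\ref{inversion}) from $\RE\zeta=\tau-\varepsilon/2$ to $\RE\zeta=\tau+2\varepsilon$. The horizontal contributions cancel by periodicity, and we get
$$|u-c|\leq C'e^{(\tau+2\varepsilon)t}\ ,$$
where $c$ is a constant, and $c=0$ when $F=K$.

In case (1) we iterate, and find that $\sigma=O(e^{\tau t})$ on $\{t\leq 0\}$ for every $\tau$. The curvature of $K\otimes E$ is bounded, so $\sigma=0$ by Lemma \ref{liouville}. In case (2), $\sigma/1_E$ tends to $c$. If $c$ were $0$, Lemma \ref{liouville} with exponent $\varepsilon$ and $\kappa=\varepsilon/2$ would give $\sigma=0$.
\qed

\subsection{The weighted Dolbeault complex}

For a tame bundle $E$, let $A^q_\varepsilon(E)$ be the space of $E$-valued $(0,q)$-forms $u$ such that $e^{\varepsilon t}u\in L^2_k$ for all $k$. Such a form is smooth and is $O(e^{-\varepsilon t})$. In particular {\it it tends to $0$ as $t\to+\infty$}. Let $H^q_\varepsilon(E)$ be the cohomology of the complex $(A^*_\varepsilon(E),\dbar)$.

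\begin{pr}\label{cohomology} Let $E$ be a tame line bundle with Chern class $\ell\in H^2_c(Y,\Z)$.
\begin{enumerate}
\item The spaces $H^q_\varepsilon(E)$ are finite dimensional, and they vanish for $E=\OO_Y$.
\item $H^2_\varepsilon(E)=0$.
\item $\dim H^0_\varepsilon(E)-\dim H^1_\varepsilon(E)=\frac12(\ell^2-K\cdot\ell)$.
\end{enumerate}
\end{pr}
\pf 1. Multiplication by $e^{\varepsilon t}$ removes the weight and turns $\dbar$ into $\dbar_{-\varepsilon}$. Consider the formally self-adjoint elliptic operator $\DD_E:=\dbar_{-\varepsilon}+\dbar_{-\varepsilon}^{\,*}$ on $E$-valued forms. In the frame $1_E$ it differs from the invertible operator $\DD$ by a term of order zero, whose coefficients tend to $0$ at infinity with all their derivatives. Such a term is compact as a map $L^2_{k+1}\to L^2_k$. Patching $\DD^{-1}$ with a parametrix over a compact set, we see that $\DD_E:L^2_{k+1}\to L^2_k$ is Fredholm. By the local estimates, if $u\in L^2$ and $\DD_Eu\in L^2_k$, then $u\in L^2_{k+1}$. So the Hodge decomposition holds in $\bigcap_kL^2_k$, and it identifies $H^q_\varepsilon(E)$ with the degree $q$ part of $\ker\DD_E$.
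\smallskip

2. If $\psi\in\ker\DD_E$ has degree 2, then $\dbar^*(e^{\varepsilon t}\psi)=0$. The conjugate linear Hodge operator takes $e^{\varepsilon t}\psi$ to a holomorphic section of $K\otimes E^\vee$ which is bounded on $\{t\leq0\}$. It vanishes by Proposition \ref{end} (1).
\smallskip

3. We compute the index of $\DD_E$, from even to odd forms, by the usual excision argument (compare \cite[section 7.1]{DK}). Choose a slab $W$ containing the compact set $W_0$ outside which $1_E$ is defined, and embed $W$ in some $X_n$. The frame allows us to extend $E|_W$ trivially to a smooth line bundle $E'$ on $X_n$. Let $\DD'$ and $\DD'_{E'}$ be operators on $X_n$ with the symbol of $\dbar+\dbar^*$, acting on scalar and on $E'$-valued forms respectively.

Take a real function $\vartheta\in C^\infty_c(W)$ equal to $\pi/2$ near $W_0$. The rotation
$$(u,v)\mapsto(u\cos\vartheta+v\sin\vartheta,\ -u\sin\vartheta+v\cos\vartheta)$$
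sends an $E$-valued form on $Y$ and a scalar form on $X_n$ to a scalar form on $Y$ and an $E'$-valued form on $X_n$. It is an isomorphism of Sobolev spaces. It intertwines $\DD_E\oplus\DD'$ and $\DD\oplus\DD'_{E'}$ up to a term of order zero which decays at infinity, hence up to a compact operator. Since $\DD$ and $\DD'$ have index $0$, the operators $\DD_E$ and $\DD'_{E'}$ have the same index. By the index theorem on $X_n$ it equals $\frac12(\ell^2-K\cdot\ell)$.
\qed

\subsection{Construction of the divisor}

\begin{lm}\label{bundle} There is a tame line bundle $L$ whose Chern class $\ell$ satisfies $\ell^2=K\cdot\ell<0$.
\end{lm}
\pf Let $M=\{t=r\}$ be a regular level of $t$. It embeds as a two-sided hypersurface in every $X_n$. A 2-cycle in $M$ can be pushed off $M$, so it has square $0$ in $X_n$, and by definiteness it is rationally trivial there. Therefore the restriction map $H^2(X_n,\Z)\to H^2(M,\Z)$ takes values in the finite group $G:=\Tors\, H^2(M,\Z)$, which does not depend on $n$.

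Take $n$ with $nb\geq|G|$, and lift the basis of section \ref{curves} for $X_n$ to integral classes $e'_1,\dots,e'_{nb}$. Two of the sums $e'_1+\dots+e'_j$, $0\leq j\leq nb$, have the same restriction to $M$. Their difference $\ell$ is a non-empty sum of distinct classes $e'_i$, so $\ell^2=K\cdot\ell<0$. It is the Chern class of a smooth line bundle which is trivial near $M$. Choose on this bundle a unitary connection $\nabla$ which is trivial near $M$.

Cut along $M$, lift to $\{r\leq t\leq r+n\}$, and extend trivially. We get a line bundle $L$ on $Y$ with a connection $\nabla$ and a parallel frame $1_L$ outside a compact set. By Lemma \ref{periodic} (2) we can write $F_\nabla^{0,2}=-\dbar a$ with $a=O(e^{-3\varepsilon|t|})$. The operator $\nabla^{0,1}+a$ is integrable and makes $L$ tame.
\qed\medskip

We can now prove Claim 1.

\begin{pr}\label{section} The bundle $L$ has a holomorphic section $s$ such that $s/1_L$ tends to $0$ as $t\to+\infty$ and to a non-zero constant as $t\to-\infty$. The divisor $D$ of $s$ has a non-compact connected component.
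\end{pr}
\pf We first prove the last statement for {\it any} holomorphic section $s\neq0$ of $L$. Let $\phi$ be the Chern form of $\nabla$, which has compact support and represents $\ell$. Suppose that all connected components of $D$ are compact. Let $D_0$ be the sum, with multiplicities, of the finitely many connected components which meet the support of $\phi$. Since $D$ is Poincar\'e dual to $c_1(L)$, and $L\simeq\OO(D_0)$ near $D_0$, we have
$$\ell\cdot D_0=\int_D\phi=\ell^2\ ,\qquad D_0^2=\ell\cdot D_0\ .$$
Embed a slab containing $D_0$ and the support of $\phi$ in some $X_m$. There $(\ell-D_0)^2=0$, so $\ell=D_0$ in $H^2(X_m,\Q)$. Thus $K\cdot D_0=K\cdot\ell<0$, contradicting (\ref{nef}).

Suppose now that $H^0_\varepsilon(L)=0$. Then $H^1_\varepsilon(L)=0$ by Proposition \ref{cohomology} (3). The closed form $\dbar(\eta_+1_L)$ belongs to $A^1_\varepsilon(L)$, so it equals $\dbar u$ with $u\in A^0_\varepsilon(L)$. The section $s:=\eta_+1_L-u$ is holomorphic, and $s/1_L\to1$ as $t\to+\infty$. By Proposition \ref{end} (2) it also has a non-zero limit at the other end. Its divisor is therefore compact, which we have just excluded.

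So there is a non-zero $s\in H^0_\varepsilon(L)$. It tends to $0$ as $t\to+\infty$, and Proposition \ref{end} (2) gives its behavior as $t\to-\infty$.
\qed

\section{Compactness of the irreducible components}

We begin with two lemmas. In both, $\sigma\neq0$ is a {\it bounded} holomorphic section of a tame line bundle $N$, and $Z$ is its zero set. We fix a smooth function $\rho$ on $\C$ which equals $1$ on $\{|x|\leq1\}$ and is supported in $\{|x|<2\}$. A {\it chart} will mean a holomorphic coordinate bidisk $\{|x|<3,\ |y|<3\}$ in $Y$.

\begin{lm}\label{extension} Let $E$ be tame and let $\alpha\in A^1_\varepsilon(E)$. Suppose that the support of $\dbar\alpha$ is compact and disjoint from $Z$. Then there is a $\dbar$-closed form $\tilde\alpha\in A^1_\varepsilon(E)$ which equals $\alpha$ at every point of $Z$.
\end{lm}
\pf The form $\sigma^{-1}\dbar\alpha$ is smooth with compact support. Since $H^2_\varepsilon(E\otimes N^\vee)=0$, it equals $\dbar\beta$ for some $\beta\in A^1_\varepsilon(E\otimes N^\vee)$. All derivatives of $\sigma$ are bounded, so $\sigma\beta\in A^1_\varepsilon(E)$. Put $\tilde\alpha:=\alpha-\sigma\beta$.
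\qed

\begin{lm}\label{frame} Let $E$ be tame. On some set $\{t>t_1\}$ there is a smooth frame $\xi$ of $E$ such that $|\xi|\to1$ as $t\to+\infty$, and $\dbar\xi=0$ at every point of $Z\cap\{t>t_1\}$.
\end{lm}
\pf The form $\gamma:=\dbar(\eta_+a_E)=\dbar\eta_+\wedge a_E$ has compact support. We claim that there is a smooth $(0,1)$-form $\beta$ with compact support such that $\gamma-\dbar\beta$ vanishes near $Z$.

Every point of $Y$ is the center of a chart in which $Z$ misses $\{1\leq|x|\leq2\}$: take an $x$-axis which is not contained in $Z$, then rescale $x$, and then $y$. By a partition of unity it suffices to treat a form $g\,d\bar x\wedge d\bar y$ supported in the part $\{|x|<1,\ |y|<1\}$ of such a chart. Let $h$ be the Cauchy transform of $g$ in the variable $x$. It is smooth, it vanishes for $|y|\geq1$, and $\partial h/\partial\bar x=g$. Hence
$$g\,d\bar x\wedge d\bar y-\dbar\big(\rho(x)h\,d\bar y\big)=-h\,\dbar\rho(x)\wedge d\bar y\ ,$$
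and the right hand side vanishes near $Z$. This proves the claim.

Apply Lemma \ref{extension} to $\eta_+a_E-\beta\in A^1_\varepsilon(\OO_Y)$. Since $H^1_\varepsilon(\OO_Y)=0$, the resulting closed form is $\dbar w$ with $w\in A^0_\varepsilon(\OO_Y)$. Then $w\to0$ as $t\to+\infty$, and $\dbar w=a_E$ at the points of $Z$ where $t$ is large. Put $\xi:=e^{-w}1_E$.
\qed\medskip

The next proposition contains Claim 2.

\begin{pr}\label{compact} Let $s$ be a bounded holomorphic section of a tame line bundle $L$. Suppose that $|s|\to0$ as $t\to+\infty$, and that $t$ is bounded below on the zero set $D$ of $s$. Then every irreducible component of $D$ is compact.
\end{pr}
\pf Suppose that $C$ is a non-compact irreducible component of $D$.
\medskip

\noindent{\it Step 1. Choice of translates.}
The minimum of $t$ on $T^{-n}C$ is $\min_Ct-n$. So these curves are pairwise distinct, and for large $n$ they are not contained in $D$. Fix $m>\dim H^1_\varepsilon(L^\vee)$ and choose $m$ distinct translates $C_j=T^{-n_j}C$ which are not contained in $D$. They are irreducible components of the zero set $Z$ of
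$$\sigma:=(T^{n_1})^*s\otimes\dots\otimes(T^{n_m})^*s\ .$$
This is a bounded section of a tame bundle, so the two lemmas apply to $Z$.
\medskip

\noindent{\it Step 2. A Mittag-Leffler problem.}
For each $j$ choose a smooth point $p_j$ of $Z$ which lies in $C_j\setminus D$. Choose disjoint charts centered at these points, which miss $D$ and in which $Z=\{y=0\}$. In the $j$-th chart put
$$\alpha_j:=\rho(y)\,\frac{\dbar\rho(x)}{x}\otimes s^{-1}\ .$$
This is a smooth $L^\vee$-valued form with compact support, and $\dbar\alpha_j$ vanishes for $|y|<1$. Lemma \ref{extension} gives closed forms $\tilde\alpha_j\in A^1_\varepsilon(L^\vee)$. By the choice of $m$ there is a non-trivial relation
$$\sum_j\lambda_j\tilde\alpha_j=\dbar u\ ,\qquad u\in A^0_\varepsilon(L^\vee)\ .$$
We may assume that $\lambda_1=1$.

Let $R$ be the normalization of $C_1$. It is a connected non-compact Riemann surface. The function $t$ is proper and bounded below on $R$, so $t\to+\infty$ at infinity in $R$. The curve $C_1$ meets only the first chart, so on $R$ we have $\dbar u=x^{-1}\dbar\rho(x)\otimes s^{-1}$. Therefore
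$$v:=\frac{\rho(x)}{x}\,s^{-1}-u$$
is a meromorphic section of $L^\vee$ on $R$. Its only pole is a simple pole at $p_1$, and $|v|\to0$ at infinity.
\medskip

\noindent{\it Step 3. A coordinate with a double zero.}
The meromorphic function $f:=sv$ on $R$ has exactly one pole, which is simple, and it tends to $0$ at infinity. So $f:R\to\PP^1$ is proper over $\PP^1\setminus\{0\}$ and has degree one there. In other words, it takes every non-zero value exactly once. Being open, $f$ is then injective. It cannot be surjective, because $R$ is not compact. Thus $f$ is an isomorphism $R\to\PP^1\setminus\{0\}$, and it is a coordinate on a punctured disk which is a neighborhood of infinity in $R$.

Let $\xi$ be the frame of $L$ given by Lemma \ref{frame}. On a smaller punctured disk $\xi$ is holomorphic, and
$$f=(s/\xi)\cdot(v\,\xi)\ .$$
Both factors are holomorphic functions which tend to $0$ at the puncture. By Riemann's extension theorem each of them is divisible by the coordinate $f$. Hence $f$ is divisible by $f^2$, a contradiction.
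\qed

\section{End of the proof}

\noindent{\bf Proof of Theorem \ref{main}: }
Let $D$ be the divisor of Proposition \ref{section}, and let $D'$ be a non-compact connected component of its support. By Proposition \ref{compact} the irreducible components of $D'$ are compact, so their images are curves in $X$. Since $X$ has finitely many irreducible curves, $A:=\pi(D')$ is a connected compact curve. We give it the reduced structure.

Let $R_1,\dots,R_r$ be the normalizations of the irreducible components of $A$. The $\Z$-cover $R_i\times_XY\to R_i$ has a compact connected component, namely the normalization of a component of $D'$. The stabilizer of this component in $\Z$ is finite, hence trivial. So each map $R_i\to X$ lifts to $Y$.

Let $\Gamma$ be the connected graph whose vertices are the irreducible components and the singular points of $A$, with one edge for each local branch at each singular point. Suppose that $\Gamma$ is a tree. Translating the lifts of the $R_i$ one after the other, we can then make them agree over the singular points. This trivializes the cover $\pi^{-1}(A)\to A$, so the connected components of $\pi^{-1}(A)$ are compact. But one of them contains the closed non-compact set $D'$. Therefore $b_1(\Gamma)\geq1$.

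Let $g_i$ be the genus of $R_i$. For a singular point $p$ of $A$, let $m_p$ be the number of branches and $\delta_p$ the delta invariant. We have $1-b_1(\Gamma)=r-\sum_p(m_p-1)$, so (\ref{chi}) and the normalization sequence give
$$0\leq\chi(\OO_A)=\sum_i(1-g_i)-\sum_p\delta_p=1-b_1(\Gamma)-\sum_ig_i-\sum_p(\delta_p-m_p+1)\ .$$
The number $\delta_p$ is the sum of the delta invariants of the branches and of their pairwise intersection numbers. Hence $\delta_p\geq m_p-1$, with equality only when $p$ is a node. It follows that $b_1(\Gamma)=1$, that all $g_i$ vanish, and that all singular points of $A$ are nodes.

The components lying on the unique circuit of $\Gamma$ therefore form a cycle $A_0$ of rational curves. Since $\chi(\OO_{A_0})=0$, formula (\ref{chi}) shows that every coefficient of its class is $0$ or $-1$. The last statement of the theorem follows from Theorem \ref{known} (2).
\qed\bigskip

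\noindent{\bf Remark:} Gauge theory entered only through Donaldson's theorem. As in the Seiberg--Witten proof of that theorem, one can use instead a result of Elkies \cite{El}: a negative definite unimodular lattice of rank $b$ is diagonal if all its characteristic vectors have square $\leq-b$. To check this condition, let $F$ be a holomorphic line bundle on $X$. By Lemma \ref{liouville}, which does not use the basis $(e_i)$, we have $H^0(F\otimes\OO_\zeta)=0$ for $\RE\zeta\gg0$. By semicontinuity this holds for all $\zeta$ outside a discrete set. The same applies to $K\otimes F^\vee$, so Serre duality gives $\chi(F)\leq0$. Thus $(K-2c_1(F))^2=K^2+8\chi(F)\leq-b$. Since $h^{2,0}=0$, every integral class is of the form $c_1(F)$, so this covers all characteristic vectors.

\end{document}
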